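\documentclass[11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
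\newcommand{\sC}{\mathsf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Uniqueness of nonlinear filtering equations\\ with measurable random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a multidimensional filtering model with correlated noises whose coefficients are Borel functions of the state and of the observation history. Every nonnegative measure-valued solution of the Zakai equation is shown to dominate the unnormalized filter of a weak solution of the signal--observation system. No continuity, ellipticity, growth, or moment condition is involved. For locally bounded coefficients that allow no entrance from infinity, it follows that the Zakai equation has at most one finite solution if and only if the system is unique in law. Uniqueness for the Kushner--Stratonovich equation is obtained without any growth condition. In the model of Xiong, Xu, and Yang, Lipschitz signal coefficients and a Borel observation function now suffice in place of $\lfloor d/2\rfloor+4$ bounded derivatives, and the moment and class-$D$ restrictions on solutions disappear. Finally, examples show the sharpness of the hypotheses.
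\end{abstract}

\section{Introduction}

The conditional law of a diffusion observed in white noise solves the Kushner--Stratonovich equation, and a suitable multiple of it solves the Zakai equation; see \cite{BC}. These equations characterize the filter only if they have no other solution. One would like this to be so whenever the model itself is unambiguously defined. The purpose of this paper is to prove a statement of that kind, together with its converse.

The model is
\begin{equation}
\begin{aligned}
 \dd X_t&=b(t,X_t,Y)\dd t+\sigma(t,X_t,Y)\dd W_t+\rho(t,X_t,Y)\dd V_t,\\
 \dd Y_t&=h(t,X_t,Y)\dd t+\dd V_t,
\end{aligned}
\label{eq:system}
\end{equation}
where $X\in\R^d$, $W\in\R^r$, $Y,V\in\R^m$, and $W,V$ are independent Brownian motions. The coefficients are Borel functions that may depend on the whole observed path up to time $t$. They may be unbounded, and $\sigma$ may degenerate.

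Our starting point is the work of Xiong, Xu, and Yang \cite{XXY}. There $\rho=0$, and the coefficients have the form $b(x,u_t)$, $\sigma(x,u_t)$, $h(x,u_t)$, with linear growth and with an observation-predictable input $u$ of finite pathwise energy. Those authors prove uniqueness for the stopped Zakai equations and for the Kushner--Stratonovich equation by duality with the backward stochastic partial differential equation of \cite{XXXY}. They assume that all three coefficients have bounded spatial derivatives of orders $1$ to $\lfloor d/2\rfloor+4$. Solutions must have local moments of order $d+4$, and the mass of a Zakai solution must be of class $D$.

Duality goes back at least to Bensoussan \cite{Ben}, and it requires smooth coefficients. Crisan and Pardoux \cite{CP} use it for correlated noises and observation-dependent coefficients, which they take bounded with more than $d/2+2$ bounded derivatives. Bugini, Friz, L\^e, and Zhang \cite{BFLZ} obtain dimension-independent smoothness conditions for rough-path versions of the equations. Sun, Zhou, and Yau \cite{SZY} allow polynomial growth for additive signal noise, and prove uniqueness among densities in weighted Sobolev spaces. Lucic and Heunis \cite{LH} prove pathwise uniqueness of the Zakai equation for a class of signals conditioned by the observation.

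The idea that well-posedness of a martingale problem should imply uniqueness for the filtering equations is due to Kurtz and Ocone \cite{KO}. It was developed by Bhatt, Kallianpur, and Karandikar \cite{BKK}, who allow a continuous unbounded $h$, and by Kurtz \cite{K98} and Kurtz and Nappo \cite{KN}. We follow these papers in averaging the filtering equation to obtain a forward equation for the signal and the observation together. Their results concern Markov generators, and solutions that satisfy boundedness or integrability conditions in expectation. The other source of our method is the superposition principle of Figalli \cite{Fig} and Trevisan \cite{Tre}, extended in \cite{BRS}. Lacker, Shkolnikov, and Zhang \cite{LSZ} prove a version with random coefficients, for stochastic Fokker--Planck equations without the term in $h$ and under a global $L^p$ condition with $p>1$. Qiao \cite{Qiao} studies a different superposition problem, which links the Zakai equation to a forward equation on a space of measures.

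Our first result, Theorem~\ref{thm:super}, has no hypothesis on the coefficients beyond measurability. It states that every solution of the Zakai equation dominates the unnormalized filter of some weak solution of \eqref{eq:system}, run up to its explosion time. The solution may have infinite mass, and the coefficients need only be integrable against it locally in space and path by path. In the proof we adjoin to the state countably many coordinates that record the observed path, and one more coordinate built from the given solution. The last coordinate turns pathwise integrability into local integrability in expectation. A local superposition principle then produces the weak solution, and Girsanov's theorem shows that the extra coordinate cannot explode before the system does.

Our second result, Theorem~\ref{thm:zakai}, is a necessary and sufficient condition. Suppose that the coefficients are locally bounded and satisfy a one-sided condition excluding entrance from infinity. This covers $b,\sigma,\rho$ of linear growth and $h$ of arbitrary growth. Then, for each fixed initial law,
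\[
 \text{the Zakai equation has at most one finite solution}
 \iff
 \text{\eqref{eq:system} is unique in law}.
\]
Theorem~\ref{thm:KS} transfers the result to the physical probability and to the Kushner--Stratonovich equation, for which no growth condition is needed. In particular, Corollary~\ref{cor:XXY} proves the uniqueness theorems of \cite{XXY} under their basic filtering assumption alone, with none of the restrictions listed above, and for a single Zakai equation on all of $[0,T]$.

As in \cite{XXY}, solutions are nonnegative and adapted to the observation. The equivalence is false without adaptedness. The stability problem considered in \cite{XXY} is not addressed here.

Section~\ref{sec:model} introduces the model and derives the Zakai equation. Section~\ref{sec:zakai} proves the superposition theorem and the equivalence. Section~\ref{sec:KS} treats the physical probability and gives explicit conditions on the coefficients. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:conclusion} some closing comments. The local superposition principle is proved in the appendix.

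\section{Filtering model, maximal solutions, and the Zakai equation}
\label{sec:model}

\subsection{Probabilistic setting and assumptions}

Fix $T>0$. Let $\sC$ be the space of continuous paths $y:[0,T]\to\R^m$ with $y_0=0$, and write $y^t=y_{\cdot\wedge t}$. Let $(\cC_t)$ be the raw filtration of the coordinate process $Y$, and let $\Q$ be Wiener measure. The letter $\Pp$ denotes a probability on $\sC$ with $\Pp\ll\Q$, and $\mathbb F^Y$ is the usual augmentation of $(\cC_t)$ under the measure in use. A Borel function $g(t,x,y)$ is \emph{nonanticipative} if $g(t,x,y)=g(t,x,y^t)$. Every $\mathbb F^Y$-predictable process has a nonanticipative version, and we always use one.

The coefficients $b,\sigma,\rho,h$ are nonanticipative functions on $[0,T]\times\R^d\times\sC$ with values in $\R^d$, $\R^{d\times r}$, $\R^{d\times m}$, and $\R^m$. Put
\begin{gather*}
 a:=\sigma\sigma^\top+\rho\rho^\top,\qquad \kappa:=|b|+\tr a+|h|^2,\\
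 L_t\varphi:=\tfrac12a^{ij}D_{ij}\varphi+b^iD_i\varphi,\qquad
 M_t\varphi:=\varphi h+\rho^\top D\varphi .
\end{gather*}
The closed ball of radius $R$ is $B_R$, and $\nu$ is a probability on $\R^d$ unless otherwise stated.

An \emph{energy density} is a nonanticipative function $K(t,y)\ge0$ such that
\[
 A_t:=\int_0^tK(s,Y)\dd s
\]
satisfies $A_T<\infty$ almost surely. The next two assumptions are in force only where they are invoked. They refer to $\Q$ unless we say that they hold under $\Pp$.

\begin{assumption}[Local boundedness]
\label{ass:B}
There are an energy density $K$ and constants $C_R$ such that $\kappa(t,x,y)\le C_RK(t,y)$ for $x\in B_R$.
\end{assumption}

\begin{assumption}[No entrance from infinity]
\label{ass:N}
There are an energy density $K$ and a smooth function $\cV:\R^d\to[1,\infty)$, tending to infinity with $|x|$, such that
\[
 L_t\cV\ge-K\cV,\qquad (D\cV)^\top aD\cV\le K\cV^2 .
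\]
\end{assumption}

Assumption~\ref{ass:N} does not involve $h$. The convex function $\cV=(1+|x|^2)^{1/2}$ shows that it holds whenever
\begin{equation}
 x^\top b\ge-K(1+|x|^2),\qquad \tr a\le K(1+|x|^2).
 \label{eq:linear}
\end{equation}

\begin{definition}[Maximal solution]
\label{def:max}
A maximal solution of \eqref{eq:system} with initial law $\nu$ consists of a stochastic basis $(\Omega,\mathcal F,\mathbb F,\bP)$, an $\mathbb F$-Brownian motion $(W,V)$, a stopping time $\zeta$ with values in $(0,T]\cup\{\infty\}$, and a continuous adapted process $(X,Y)$ defined for $t<\zeta$, $t\le T$, such that:
\begin{enumerate}
\item $X_0$ has law $\nu$ and $Y_0=0$;
\item for $t<\zeta$, the integral $I_t:=\int_0^t\kappa(s,X_s,Y)\dd s$ is finite and \eqref{eq:system} holds;
\item $I_\zeta=\infty$ on $\{\zeta\le T\}$.
\end{enumerate}
The solution is \emph{global} if $\zeta=\infty$ a.s. The system is \emph{unique in law} if all maximal solutions with initial law $\nu$, sent to a cemetery point from time $\zeta$ on, have the same finite-dimensional distributions. Existence is not part of this property.
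\end{definition}

\begin{definition}[Zakai solution]
\label{def:zakai}
A solution of the Zakai equation under $\Pp$, with initial measure $\nu$, is an $\mathbb F^Y$-adapted process $\mu$ of nonnegative Radon measures on $\R^d$, with vaguely continuous paths, such that $\Pp$-a.s.
\begin{equation}
 \int_0^T\ip{\mu_s}{\kappa_s\one_{B_R}}\dd s<\infty\qquad\text{for every }R,
 \label{eq:locint}
\end{equation}
and, for every $\varphi\in C_c^\infty(\R^d)$,
\begin{equation}
 \ip{\mu_t}{\varphi}=\ip{\nu}{\varphi}+\int_0^t\ip{\mu_s}{L_s\varphi}\dd s
 +\int_0^t\ip{\mu_s}{M_s\varphi}^\top\dd Y_s .
 \label{eq:zakai}
\end{equation}
The solution is \emph{finite} if $\sup_t\ip{\mu_t}1<\infty$ a.s. When no probability is named, it is $\Q$. Solutions on other time intervals are defined in the same way.
\end{definition}

If $\varphi$ is supported in $B_R$, then $|L\varphi|+|M\varphi|^2\le C_\varphi\kappa\one_{B_R}$, and $\sup_t\mu_t(B_R)<\infty$ by vague continuity. Hence \eqref{eq:locint} makes both integrals in \eqref{eq:zakai} meaningful, and it extends the equation to $\varphi\in C_c^2$. Under Assumption~\ref{ass:B}, condition \eqref{eq:locint} is automatic.

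\subsection{The unnormalized filter of a maximal solution}

Consider a process satisfying (i) and (ii) of Definition~\ref{def:max}, and set
\begin{equation}
 Y^{(n)}_t:=V_t+\int_0^t\one_{\{s<\zeta,\ I_s<n\}}h(s,X_s,Y)\dd s .
 \label{eq:Yn}
\end{equation}
The drift has energy at most $n$. By the theorems of Novikov and Girsanov, the law of $Y^{(n)}$ is equivalent to $\Q$. Moreover $Y^{(n)}=Y$ on $[0,t]$ if $t<\zeta$ and $I_t<n$. It follows that the law of $Y^t$ on $\{t<\zeta\}$ is absolutely continuous with respect to its law under $\Q$, and that $A_t<\infty$ for $t<\zeta$, for every energy density.

Now take a maximal solution, a time $t_0$, and an $\mathcal F_{t_0}$-measurable variable $G$ with values in $[0,1]$. Disintegration gives a nonanticipative kernel $(\mu^G_t)_{t\ge t_0}$ of finite measures such that
\begin{equation}
 \E^\Q\ip{\mu^G_t}{g(\cdot,Y^t)}=\bE\bigl[G\,g(X_t,Y^t);\,t<\zeta\bigr]
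 \qquad\text{for all Borel }g\ge0 .
 \label{eq:muG}
\end{equation}
For $t_0=0$ and $G=1$ we write $\mu^X$ and call it the \emph{unnormalized filter}. For a global solution, Bayes' formula gives
\[
 \pi^X_t:=\bP(X_t\in\cdot\mid\mathcal F^Y_t)=\mu^X_t/\ip{\mu^X_t}1\qquad\bP\text{-a.s.}
\]

\begin{proposition}[The unnormalized filter solves the Zakai equation]
\label{prop:exist}
Under Assumption~\ref{ass:B}, $\mu^G$ has a version that is a finite solution of the Zakai equation on $[t_0,T]$. If the maximal solution is global, this version is narrowly continuous and its mass is a martingale.
\end{proposition}

\begin{proof}
Write $\mu=\mu^G$.

\step{Step 1: a family of martingales.}
Fix $\varphi\in C_c^\infty(\R^d)$ and $\chi\in C_c^\infty(\R)$, and put
\[
 f_t:=\chi(A_t)\varphi,\qquad
 \ell_t:=\chi(A_t)L_t\varphi+\chi'(A_t)K_t\varphi,\qquad
 c_t:=\chi(A_t)M_t\varphi .
\]
By Assumption~\ref{ass:B}, the functions $|\ell_t|$, $|c_t|^2$, and $(Df_t)^\top aDf_t$ are bounded by $CK_t\one_{\{A_t\le k\}}$ for some constants $C,k$. The time integral of this bound is at most $Ck$. Hence the semimartingale $f_t(X_t)$ converges as $t\uparrow\zeta$ on $\{\zeta\le T\}$. On that event $I_\zeta=\infty$, so $|X_t|+A_t$ is unbounded, and the limit is zero.

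For $q\in\R^m$, let $e_t:=\exp(\mathrm iq^\top Y_t+|q|^2t/2)$, so that $\dd e_t=\mathrm ie_tq^\top\dd Y_t$. Apply It\^o's formula up to the time at which $I$ reaches $n$, and let $n\to\infty$. We find that
\[
 e_tf_t(X_t)\one_{\{t<\zeta\}}-\int_0^{t\wedge\zeta}e_s(\ell_s+\mathrm iq^\top c_s)(X_s)\dd s
\]
is a bounded $\bP$-martingale. Multiply its increment over $[t_1,t_2]\subset[t_0,T]$ by $G\one_{\{t_1<\zeta\}}$ and by a bounded function of $Y^{t_1}$. Taking expectations and using \eqref{eq:muG} shows that
\begin{equation}
 e_t\ip{\mu_t}{f_t}-\int_{t_0}^te_s\ip{\mu_s}{\ell_s+\mathrm iq^\top c_s}\dd s
 \quad\text{is a $\Q$-martingale on }[t_0,T].
 \label{eq:emart}
\end{equation}

\step{Step 2: the equation.}
Take $q=0$. By Brownian martingale representation, $\ip{\mu_t}{f_t}$ has a continuous version with differential $\ip{\mu_t}{\ell_t}\dd t+\beta_t^\top\dd Y_t$. The drift of its product with $e_t$ is $e_t(\ip{\mu_t}{\ell_t}+\mathrm iq^\top\beta_t)$. Comparison with \eqref{eq:emart} gives $\beta_t=\ip{\mu_t}{c_t}$ almost everywhere. Choosing $\chi=1$ on $[0,k]$ and letting $k\to\infty$, we obtain the Zakai identity almost surely at each fixed time. Condition \eqref{eq:locint} holds because, by \eqref{eq:muG},
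\[
 \E^\Q\int_{t_0}^T\one_{\{A_s\le k\}}\ip{\mu_s}{\kappa_s\one_{B_R}}\dd s\le C_Rk .
\]

\step{Step 3: regular versions.}
By \eqref{eq:muG}, $\ip{\mu_t}1$ is a nonnegative supermartingale, so it is a.s.\ bounded on a countable dense set of times. On that set, the pairings with a countable subset of $C_c^\infty$ that is dense in $C_0(\R^d)$ agree with continuous processes, by Step 2. Vague limits along these times therefore define a vaguely continuous version with bounded mass. It solves the equation.

Suppose that the solution is global. Let $D$ and $D^n$ be the continuous density processes, relative to $\Q$, of the measures $\bE[G;Y\in\cdot\,]$ and $\bE[G;Y\in\cdot\,,\ \sup_t|X_t|>n]$. If $\chi_n\in C_c^\infty$ and $\one_{B_n}\le\chi_n\le1$, then \eqref{eq:muG} and continuity give
\[
 0\le D_t-\ip{\mu_t}{\chi_n}\le D_t^n\qquad\text{for all }t\ge t_0 .
\]
Doob's inequality shows that $\sup_tD^n_t\to0$ in probability. Thus $\ip{\mu_t}1=D_t$ for all $t$, and continuity of the mass upgrades vague continuity to narrow continuity.
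\end{proof}

\section{Pathwise uniqueness for the Zakai equation}
\label{sec:zakai}

In this section the Zakai equation is considered under $\Q$.

\subsection{The superposition theorem}

\begin{theorem}[Superposition for the Zakai equation]
\label{thm:super}
Let the coefficients be arbitrary nonanticipative Borel functions, and let $\mu$ be a solution of the Zakai equation with initial law $\nu$. Then \eqref{eq:system} has a maximal solution with initial law $\nu$ whose unnormalized filter satisfies
\[
 \mu^X_t\le\mu_t\qquad\Q\text{-a.s., for every }t\in[0,T].
\]
\end{theorem}

\begin{proof}
\emph{Step 1: an energy density built from $\mu$.}
For $R\in\N$ put $k^R_t:=\ip{\mu_t}{(1+\kappa_t)\one_{B_R}}$. By \eqref{eq:locint} we can choose $\varepsilon_R>0$ with
\[
 \Q\Bigl(\varepsilon_R\int_0^Tk^R_t\dd t>2^{-R}\Bigr)\le2^{-R}.
\]
Set $K:=\sum_R\varepsilon_Rk^R$, replaced by zero where the sum diverges. By the Borel--Cantelli lemma, $K$ is an energy density, and
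\begin{equation}
 \ip{\mu_t}{(1+\kappa_t)\one_{B_R}}\le\varepsilon_R^{-1}K_t\qquad \dd t\otimes\dd\Q\text{-a.e.}
 \label{eq:Kdom}
\end{equation}
Let $\eta_R:=\inf\{t:A_t\ge R\}\wedge T$. We claim that
\begin{equation}
 \E^\Q\sup_{t\le\eta_R}\mu_t(B_R)<\infty .
 \label{eq:supmass}
\end{equation}
Take a smooth $\psi$ with $\one_{B_R}\le\psi\le\one_{B_{R+1}}$, and let $N_t:=\ip{\mu_t}{\psi^2}$. Since $M(\psi^2)=\psi(\psi h+2\rho^\top D\psi)$, the Cauchy--Schwarz inequality and \eqref{eq:Kdom} give
\[
 \left|\ip{\mu_t}{L_t(\psi^2)}\right|\le CK_t,\qquad
 \left|\ip{\mu_t}{M_t(\psi^2)}\right|^2\le CN_tK_t .
\]
Let $N^*$ be the supremum of $N$ up to the smaller of $\eta_R$ and the first time at which $N\ge j$. The Burkholder--Davis--Gundy inequality yields
\[
 \E^\Q N^*\le1+CR+C\bigl(R\,\E^\Q N^*\bigr)^{1/2}.
\]
This bounds $\E^\Q N^*$ uniformly in $j$, and \eqref{eq:supmass} follows.

\step{Step 2: coordinates for the observed path.}
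For $k\ge0$ and $1\le i\le m$, put
\[
 \xi_t^{k,i}(y):=\int_0^tg_k(s)\tanh(y^i_s)\dd s,\qquad g_k(s):=s^k/T^{k+1}.
\]
After an enumeration of the indices, $\xi_t(y)\in[-1,1]^\N$. These moments determine $y$ on $[0,t]$. Thus $(t,y)\mapsto(t,\xi_t(y))$ is continuous and injective on the Polish space $\{(t,y):y=y^t\}$. By the Lusin--Souslin theorem, there is a Borel map $\mathsf y:[0,T]\times[-1,1]^\N\to\sC$ with
\begin{equation}
 \mathsf y(t,\xi_t(y))=y^t\qquad\text{for all }(t,y).
 \label{eq:decode}
\end{equation}
Let $S:=\R^d\times\R^m\times\R\times[-1,1]^\N$, with generic point $(x,w,\alpha,\xi)$. Define
\[
 \cA_tf:=L_tf+h^\top D_wf+\rho^{ij}D_{x_i}D_{w_j}f+\tfrac12\Delta_wf+KD_\alpha f
 +\sum_{k,i}g_k(t)\tanh(w^i)D_{\xi^{k,i}}f ,
\]
where the path argument of every coefficient is $\mathsf y(t,\xi)$. The diffusion matrix in the variables $(x,w)$ is $\Sigma\Sigma^\top$, where
\[
 \Sigma:=\begin{pmatrix}\sigma&\rho\\0&I_m\end{pmatrix},
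\]
and all its other entries vanish. Define measures on $S$ by
\[
 \ip{\lambda_t}{f}:=\E^\Q\ip{\mu_t}{f(\cdot,Y_t,A_t,\xi_t(Y))}.
\]
Then $\lambda_0=\nu\otimes\delta_0$. For $U_R:=\{|x|\le R,\ \alpha<R\}$, estimates \eqref{eq:Kdom} and \eqref{eq:supmass} give
\begin{equation}
 \sup_t\lambda_t(U_R)+\int_0^T\ip{\lambda_t}{(1+\kappa+K)\one_{U_R}}\dd t
 \le\frac R{\varepsilon_R}+(1+R)\,\E^\Q\sup_{t\le\eta_R}\mu_t(B_R)<\infty .
 \label{eq:lambdaint}
\end{equation}

\step{Step 3: the forward equation.}
Let $f=\varphi(x)F(w,\alpha,\xi)$, where $\varphi$ and $F$ are smooth, $F$ depends on finitely many coordinates, and $f$ has compact support in $U_R$. Write $F_t:=F(Y_t,A_t,\xi_t(Y))$. Integration by parts in \eqref{eq:zakai}, together with \eqref{eq:decode}, gives
\[
 \dd\bigl(F_t\ip{\mu_t}{\varphi}\bigr)
 =\ip{\mu_t}{(\cA_tf)(\cdot,Y_t,A_t,\xi_t(Y))}\dd t
 +\bigl(F_t\ip{\mu_t}{M_t\varphi}+\ip{\mu_t}{\varphi}(D_wF)_t\bigr)^\top\dd Y_t .
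\]
By \eqref{eq:Kdom}, the square of the last integrand is at most $C\mu_t(B_R)K_t\one_{\{t\le\eta_R\}}$. The stochastic integral is therefore a square-integrable martingale, by \eqref{eq:supmass}. Taking expectations, we obtain
\begin{equation}
 \ip{\lambda_t}f=\ip{\lambda_0}f+\int_0^t\ip{\lambda_s}{\cA_sf}\dd s .
 \label{eq:forward}
\end{equation}
Any smooth compactly supported function of finitely many coordinates is a $C^2$ limit of finite sums of such products, with supports in one compact set. By \eqref{eq:lambdaint}, equation \eqref{eq:forward} holds for all these functions.

\step{Step 4: construction of the solution.}
Let $\chi_n(x,w,\alpha)$ be a smooth compactly supported function equal to one on the ball of radius $n+1$. Apply Theorem~\ref{thm:local} to the countable family of products of $\chi_n$, $n\in\N$, with the monomials of degree at most two in the coordinates of $S$. We obtain a continuous process $Z$ in $S\cup\{\partial\}$, on some probability space $(\Omega,\mathcal F,\bP)$, such that
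\begin{equation}
 Z_0\sim\lambda_0,\qquad \bP(Z_t\in\cdot\,)\le\lambda_t\quad\text{on }S.
 \label{eq:dom}
\end{equation}
Let $\zeta$ be the hitting time of $\partial$, with $\zeta=\infty$ if there is none, and write $Z=(X,Y,A',\Xi)$ before $\zeta$.

Stop when $|(X,Y,A')|$ reaches $n$. The martingale property for the monomials of degrees one and two shows that the coordinates of $Z$ are continuous semimartingales on $[0,\zeta)$, with the drifts and covariations prescribed by $\cA$. In particular $\Xi$ has no martingale part, so $\Xi_t=\xi_t(Y)$. By \eqref{eq:decode}, the coefficients are evaluated along the actual path $Y$. It follows that $A'_t=\int_0^tK(s,Y)\dd s$. By \eqref{eq:lambdaint} and \eqref{eq:dom}, $I_t<\infty$ for $t<\zeta$.

The martingale part $N$ of $(X,Y)$ has covariation density $\Sigma\Sigma^\top$. The integral $\int(1+\kappa)^{-1/2}\dd N$ has bounded covariation density, so it extends to a martingale on $[0,T]$ that is constant after $\zeta$. The representation theorem \cite[Theorem II.7.1$'$]{IW} supplies, on an extension of the space, a Brownian motion $(W,V)$ with $\dd N=\Sigma\dd(W,V)$ on $[0,\zeta)$. Hence \eqref{eq:system} holds before $\zeta$.

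\step{Step 5: maximality and domination.}
Consider the event $\{\zeta\le T,\ I_\zeta<n\}$. On it, $X$ and $Y$ have finite limits at $\zeta$, and $Y$ coincides on $[0,\zeta)$ with the process $Y^{(n)}$ of \eqref{eq:Yn}. The law of $Y^{(n)}$ is equivalent to $\Q$, so
\[
 \sup_{t<\zeta}A'_t\le\int_0^TK(s,Y^{(n)})\dd s<\infty
\]
almost surely on this event. This contradicts $Z_t\to\partial$. The event is therefore null for every $n$, and the solution is maximal.

Finally, for Borel $g\ge0$, \eqref{eq:decode} and \eqref{eq:dom} give
\[
 \bE\bigl[g(X_t,Y^t);\,t<\zeta\bigr]\le\int_Sg(x,\mathsf y(t,\xi))\dd\lambda_t=\E^\Q\ip{\mu_t}{g(\cdot,Y^t)} .
\]
By \eqref{eq:muG}, this means that $\mu^X_t\le\mu_t$ a.s.
\end{proof}

\subsection{A bound on the mass}

\begin{lemma}[No creation of mass]
\label{lem:mass}
Under Assumption~\ref{ass:N}, a finite solution with a deterministic finite initial measure $\mu_0$ satisfies $\E^\Q\ip{\mu_t}1\le\ip{\mu_0}1$ for every $t$.
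\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nonincreasing, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. For $\varphi_R:=\chi(\cV/R)$ we have
\[
 L_t\varphi_R=\frac{\chi'(\cV/R)}RL_t\cV+\frac{\chi''(\cV/R)}{2R^2}(D\cV)^\top aD\cV
 \le CK_t\one_{\{\cV\ge R\}},
\]
with $C$ independent of $R$. Put $\eta_j:=\inf\{t:\int_0^tK_s\ip{\mu_s}1\dd s\ge j\}\wedge T$. Almost surely, $\eta_j=T$ for large $j$. Up to $\eta_j$, the stochastic integral in the equation for $\ip{\mu_t}{\varphi_R}$ is bounded below by $-\ip{\mu_0}1-Cj$. It is thus a supermartingale, and
\[
 \E^\Q\ip{\mu_{t\wedge\eta_j}}{\varphi_R}\le\ip{\mu_0}1+C\,\E^\Q\int_0^{\eta_j}K_s\,\mu_s(\cV\ge R)\dd s .
\]
The last term tends to zero as $R\to\infty$, by dominated convergence. Fatou's lemma, applied first in $R$ and then in $j$, completes the proof.
\end{proof}

\subsection{A necessary and sufficient condition}

\begin{theorem}[Pathwise uniqueness for the Zakai equation]
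\label{thm:zakai}
Fix the initial law $\nu$.
\begin{enumerate}
\item Suppose that \eqref{eq:system} is unique in law and has a global solution. Then every solution of the Zakai equation dominates $\mu^X$. Every solution with $\E^\Q\ip{\mu_t}1\le1$ for all $t$ is a version of $\mu^X$.
\item Suppose that Assumption~\ref{ass:B} holds, and that the Zakai equation has at most one finite solution with $\E^\Q\ip{\mu_t}1\le1$ for all $t$. Then \eqref{eq:system} is unique in law.
\item Suppose that Assumptions~\ref{ass:B} and~\ref{ass:N} hold. Then the finite solutions of the Zakai equation are exactly the unnormalized filters of the maximal solutions of \eqref{eq:system}. There is at most one finite solution, up to indistinguishability, if and only if \eqref{eq:system} is unique in law.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The unnormalized filter depends only on the law of the maximal solution, so Theorem~\ref{thm:super} gives $\mu_t\ge\mu^X_t$. For a global solution $\E^\Q\ip{\mu^X_t}1=1$, and the second assertion follows.

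(ii) We adapt the induction of Stroock and Varadhan \cite[Section 6.2]{SV}, using linearity to keep the initial law fixed. Take two maximal solutions, labelled $i=1,2$, with unnormalized filters $\mu^i$. We prove by induction on $n$ that
\begin{equation}
 \bE^i\Bigl[\prod_{j=1}^ng_j(X_{t_j},Y^{t_j});\,t_n<\zeta\Bigr]
 \label{eq:fdd}
\end{equation}
does not depend on $i$, for $t_1<\dots<t_n$ and Borel $g_j$ with values in $[0,1]$. These quantities determine the finite-dimensional distributions. For $n=1$ the claim says that $\mu^1=\mu^2$, which follows from Proposition~\ref{prop:exist} and the hypothesis.

Assume the claim for $n$. On each of the two spaces put
\[
 G:=\one_{\{t_n<\zeta\}}\prod_{j=1}^ng_j(X_{t_j},Y^{t_j}),
\]
and use \eqref{eq:muG} with $t_0=t_n$. The induction hypothesis gives $\mu^{1,G}_{t_n}=\mu^{2,G}_{t_n}$ and $\bE^1G=\bE^2G$. Hence
\begin{equation}
 \widetilde\mu_t:=
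 \begin{cases}
  \mu^1_t,&t\le t_n,\\
  \mu^{1,1-G}_t+\mu^{2,G}_t,&t\ge t_n,
 \end{cases}
 \label{eq:glue}
\end{equation}
is well defined. By Proposition~\ref{prop:exist}, it is a finite solution with initial law $\nu$. Its expected mass is at most $\bE^1[1-G]+\bE^2G=1$. Therefore $\widetilde\mu=\mu^1$. Since $\mu^1_t=\mu^{1,1-G}_t+\mu^{1,G}_t$ for $t\ge t_n$, we get $\mu^{2,G}_t=\mu^{1,G}_t$. This is the claim for $n+1$.

(iii) Unnormalized filters are finite solutions, by Proposition~\ref{prop:exist}. Conversely, let $\mu$ be a finite solution and take $\mu^X\le\mu$ from Theorem~\ref{thm:super}. By vague continuity, the inequality holds at all times simultaneously. Then $\mu-\mu^X$ is a nonnegative finite solution with initial measure zero, and it vanishes by Lemma~\ref{lem:mass}. Thus uniqueness in law implies uniqueness of finite solutions. The reverse implication follows from (ii).
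\end{proof}

\section{Pathwise uniqueness of the filtering equation}
\label{sec:KS}

\subsection{The equations under the physical probability}

The law of the observation in a global solution is absolutely continuous with respect to $\Q$, by \eqref{eq:Yn}. It need not be equivalent to $\Q$. For instance, if $m=1$ and $h=u_t=(1+Y_t)^{-1}$, then $1+Y$ is a three-dimensional Bessel process and never reaches zero. We therefore work under an arbitrary $\Pp\ll\Q$, with continuous density process $D$.

\begin{definition}[KS solution]
\label{def:KS}
A solution of the Kushner--Stratonovich equation under $\Pp$ is a pair $(\pi,\gamma)$ with the following properties. The process $\pi$ is $\mathbb F^Y$-adapted, narrowly continuous, and probability-valued, and it satisfies \eqref{eq:locint}. The process $\gamma$ is predictable and $\int_0^T|\gamma_s|^2\dd s<\infty$ a.s. For every $\varphi\in C_c^\infty(\R^d)$,
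\begin{equation}
 \ip{\pi_t}\varphi=\ip\nu\varphi+\int_0^t\ip{\pi_s}{L_s\varphi}\dd s
 +\int_0^t\bigl(\ip{\pi_s}{M_s\varphi}-\ip{\pi_s}\varphi\gamma_s\bigr)^\top(\dd Y_s-\gamma_s\dd s).
 \label{eq:KS}
\end{equation}
\end{definition}

The classical equation is the case $\gamma_s=\ip{\pi_s}{h}$. Leaving $\gamma$ free enlarges the uniqueness class and avoids any integrability condition on $h$ at infinity.

Let $\Lambda:=\cE(\int_0^{\,\cdot}\gamma_s^\top\dd Y_s)$. In the product $\Lambda_t\ip{\pi_t}\varphi$, the covariation term cancels the last drift in \eqref{eq:KS}. It\^o's formula thus shows that
\begin{equation}
 (\pi,\gamma)\text{ solves \eqref{eq:KS}}\iff\Lambda\pi\text{ solves \eqref{eq:zakai}}.
 \label{eq:equiv}
\end{equation}

Stopping times on $\sC$ are taken in the raw filtration. This loses nothing, because stopping times of the augmented Brownian filtration are predictable and hence a.s.\ equal to raw ones \cite[Chapter IV]{DM}. The \emph{system stopped at $\tau$} is \eqref{eq:system} with all four coefficients multiplied by $\one_{\{t\le\tau\}}$. We call $(\tau_k)$ a \emph{localizing sequence} if $\Pp(\tau_k=T)\to1$ and $\Pp\sim\Q$ on $\cC_{\tau_k}$. One example is $\tau_k=\inf\{t:D_t\le1/k\}\wedge T$. If $\Pp\sim\Q$, one may take $\tau_k=T$.

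We shall use two observations. First, a Zakai solution under $\Pp$, stopped at $\tau_k$, solves the Zakai equation of the stopped system under $\Q$, and an energy density under $\Pp$, multiplied by $\one_{\{t\le\tau_k\}}$, is one under $\Q$. Both facts follow from the equivalence on $\cC_{\tau_k}$. Second, if $(X,Y)$ is a global solution, then
\begin{equation}
 \Bigl(X_{t\wedge\tau_k},\ V_t+\int_0^{t\wedge\tau_k}h(s,X_s,Y)\dd s\Bigr)_{t\le T}
 \label{eq:stopped}
\end{equation}
is a global solution of the stopped system, by Galmarino's test. By \eqref{eq:muG}, its unnormalized filter at time $t$ equals $\mu^X_t$ a.s.\ on $\{t\le\tau_k\}$.

\begin{proposition}[The global filtering equations]
\label{prop:global}
Let $\Pp$ be the law of the observation in a global solution, and let Assumption~\ref{ass:B} hold under $\Pp$. Then $\mu^X$ has a narrowly continuous version that solves the Zakai equation on $[0,T]$ under $\Pp$, and $\pi^X$ solves \eqref{eq:KS} for some $\gamma$. If $\int_0^T\ip{\pi^X_s}{|h|}\dd s<\infty$ a.s., then $\gamma_s=\ip{\pi^X_s}h$.
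\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:exist} to \eqref{eq:stopped}. The resulting continuous processes agree on their common intervals, so they define a solution under $\Pp$ with mass $D$. Since $D$ is a Brownian martingale and is strictly positive $\Pp$-a.s., it has the form $\cE(\int\gamma^\top\dd Y)$ under $\Pp$. Now use \eqref{eq:equiv}.

By Girsanov's theorem, $Y-\int\gamma\dd s$ is an $(\mathbb F^Y,\Pp)$-local martingale. Under the last hypothesis, so is $Y-\int\ip{\pi^X_s}h\dd s$. To see this, stop when $\int\ip{\pi^X_s}{|h|}\dd s$ reaches $n$, and project the equation for $Y$ onto $\mathbb F^Y$. The two drifts therefore coincide.
\end{proof}

\begin{theorem}[Pathwise uniqueness under the physical probability]
\label{thm:KS}
Fix $\nu$ and $\Pp\ll\Q$. In \textnormal{(i)} and \textnormal{(ii)}, assume that the systems stopped along some localizing sequence are unique in law.
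\begin{enumerate}
\item If $\Pp$ is the law of the observation in a global solution with initial law $\nu$, then in every solution $(\pi,\gamma)$ of \eqref{eq:KS} the process $\pi$ is a version of the filter $\pi^X$. No further condition on the coefficients is required.
\item If Assumptions~\ref{ass:B} and~\ref{ass:N} hold under $\Pp$, then the Zakai equation has at most one finite solution under $\Pp$, and \eqref{eq:KS} has at most one solution.
\item Conversely, let Assumption~\ref{ass:B} hold under $\Q$, and let $\Pp$ be as in \textnormal{(i)}. If \eqref{eq:KS} has at most one solution under $\Pp$, then all global solutions with initial law $\nu$ have the same law.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:equiv}, the process $\Lambda\pi$ stopped at $\tau_k$ solves the stopped Zakai equation under $\Q$. Its mass $\Lambda_{t\wedge\tau_k}$ is a nonnegative $\Q$-local martingale, so it has expectation at most one. Theorem~\ref{thm:zakai}(i), applied to \eqref{eq:stopped}, gives $\Lambda_t\pi_t=\mu^X_t$ a.s.\ on $\{t\le\tau_k\}$. Normalize and let $k\to\infty$.

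(ii) The stopped systems satisfy both assumptions under $\Q$. By Theorem~\ref{thm:zakai}(iii), two finite solutions agree on each $[0,\tau_k]$, and hence on $[0,T]$, $\Pp$-a.s. For two solutions of \eqref{eq:KS}, this gives $\Lambda\pi=\Lambda'\pi'$. Comparing masses yields $\Lambda=\Lambda'$, so $\pi=\pi'$ and $\gamma=\gamma'$.

(iii) Let $\mu^1$ be the unnormalized filter of the given solution. Repeat the proof of Theorem~\ref{thm:zakai}(ii) with a second global solution. That proof uses uniqueness only to show that $\widetilde\mu=\mu^1$, where $\widetilde\mu$ is either $\mu^2$ or the process \eqref{eq:glue}. In both cases $\widetilde\mu$ is now narrowly continuous and its mass is a martingale, by Proposition~\ref{prop:exist}.

The mass of $\overline\mu:=(\widetilde\mu+\mu^1)/2$ is a martingale bounded below by $D/2$, so under $\Pp$ it has the form $\cE(\int\overline\gamma^\top\dd Y)$. By \eqref{eq:equiv} and the hypothesis, $\overline\mu=\mu^1$ $\Pp$-a.s. Thus $\overline\mu_t=\mu^1_t$ $\Q$-a.s.\ on $\{D_t>0\}$, while $\mu^1_t=0$ on the complement. Both measures have expected mass one. Hence $\overline\mu_t=\mu^1_t$ $\Q$-a.s., and $\widetilde\mu=\mu^1$.
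\end{proof}

In particular, suppose that Assumption~\ref{ass:B} holds, that all maximal solutions are global, and that one of them has an observation law $\Pp\sim\Q$. Then uniqueness for \eqref{eq:KS} under $\Pp$ is also equivalent to uniqueness in law for \eqref{eq:system}.

\subsection{Explicit conditions on the coefficients}

Any weak uniqueness theorem for \eqref{eq:system} can be combined with the preceding results. We give one criterion that is stable under stopping. Its proof uses standard arguments.

\begin{assumption}[Local monotonicity]
\label{ass:L}
Assumption~\ref{ass:B} holds, and there is a nonanticipative $\R^r$-valued function $\vartheta$ such that, with $\bar b:=b-\rho h-\sigma\vartheta$, for all $(t,y)$ and $x,x'\in B_R$,
\begin{gather*}
 |\vartheta(x)|^2\le C_RK,\\
 2(x-x')^\top\bigl(\bar b(x)-\bar b(x')\bigr)+\|\sigma(x)-\sigma(x')\|^2+\|\rho(x)-\rho(x')\|^2\le C_RK|x-x'|^2 .
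\end{gather*}
\end{assumption}

For example, let the coefficients be locally bounded in $x$, and let $\sigma,\rho$ be locally Lipschitz, uniformly in $(t,y)$. Assumption~\ref{ass:L} then holds with $\vartheta=0$ if $b-\rho h$ is locally Lipschitz; when $\rho=0$, this asks nothing of $h$. It also holds for arbitrary Borel $b$ and $h$ if $\sigma\sigma^\top$ is locally uniformly elliptic, with $\vartheta=\sigma^\top(\sigma\sigma^\top)^{-1}(b-\rho h)$.

\begin{proposition}[Uniqueness in law]
\label{prop:weak}
Under Assumption~\ref{ass:L}, the system \eqref{eq:system} is unique in law for every $\nu$. If the assumption holds under $\Pp$, the same is true of the systems stopped along any localizing sequence.
\end{proposition}

\begin{proof}
For a maximal solution, put $\eta_n:=\inf\{t:|X_t|+A_t\ge n\}\wedge T$. The integrals of $\kappa$ and $|\vartheta|^2$ up to $\eta_n$ are at most $nC_n$. Hence $\eta_n<\zeta$, and $\{t<\zeta\}=\bigcup_n\{t\le\eta_n\}$ a.s. By Girsanov's theorem,
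\[
 \widetilde W:=W+\int_0^{\cdot\wedge\eta_n}\vartheta\dd s,\qquad
 \widetilde Y:=V+\int_0^{\cdot\wedge\eta_n}h\dd s
\]
form a Brownian motion under an equivalent probability $\bP_n$, and $X_0$ keeps its law. The process $\widetilde X:=X_{\cdot\wedge\eta_n}$ solves
\[
 \dd\widetilde X_t=\one_{\{t\le\eta_n\}}\bigl(\bar b\dd t+\sigma\dd\widetilde W_t+\rho\dd\widetilde Y_t\bigr),
\]
where the coefficients and $\eta_n$ are evaluated along $(\widetilde X,\widetilde Y)$.

Take two solutions of this equation with the same initial value and the same noises. Up to the smaller of their stopping times, $e^{-C_nA_t}|\widetilde X_t-\widetilde X'_t|^2$ is a nonnegative local supermartingale starting from zero. The two solutions therefore agree up to that time, and so do their stopping times. By the Yamada--Watanabe theorem \cite[Section IV.1]{IW}, the $\bP_n$-law of $(\widetilde X,\widetilde W,\widetilde Y)$ is determined by $\nu$. The density
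\[
 \frac{\dd\bP}{\dd\bP_n}=\cE\Bigl(\int\vartheta^\top\dd\widetilde W+\int h^\top\dd\widetilde Y\Bigr)_{\eta_n}
\]
is a functional of this triple. The $\bP$-law of $(X,Y)$ up to $\eta_n$ is thus determined for every $n$, which proves the first assertion. The second follows because the stopped systems satisfy Assumption~\ref{ass:L} under $\Q$.
\end{proof}

Together with Theorem~\ref{thm:KS}(i), this shows that \eqref{eq:KS} characterizes the filter of every nonexplosive model satisfying Assumption~\ref{ass:L}, whatever the growth of its coefficients. We now return to the setting of \cite{XXY}.

\begin{corollary}[Observation-adapted inputs]
\label{cor:XXY}
Consider a given system
\[
 \dd X_t=b(X_t,u_t)\dd t+\sigma(X_t,u_t)\dd W_t,\qquad
 \dd Y_t=h(X_t,u_t)\dd t+\dd V_t
\]
on $[0,T]$, where $u$ is $\mathbb F^Y$-predictable and $\int_0^T|u_s|^2\dd s<\infty$ a.s. Let $b,\sigma,h$ be Borel, and let $b,\sigma$ be locally Lipschitz in $x$, uniformly in the input. Suppose that
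\[
 |b(x,v)|+\|\sigma(x,v)\|\le C(1+|x|+|v|),\qquad
 \sup_{x\in B_R}|h(x,v)|\le C_R(1+|v|).
\]
Let $\theta\le T$ be an $\mathbb F^Y$-stopping time. For every initial law, under the physical probability, the Zakai equation has at most one finite solution on $[0,\theta]$, and the Kushner--Stratonovich equation has at most one solution on $[0,\theta]$. When the initial law is that of $X_0$, these solutions exist and are $\mu^X$ and $\pi^X$.
\end{corollary}

\begin{proof}
Write $u$ as a nonanticipative function of $Y$, and let $\Pp$ be the law of $Y$. Take $K=C'(1+|u|^2)$ with $C'$ large. Then \eqref{eq:linear} holds, and so does Assumption~\ref{ass:L} under $\Pp$, with $\rho=0$ and $\vartheta=0$. Both properties persist when the coefficients are multiplied by $\one_{\{t\le\theta\}}$. Apply Proposition~\ref{prop:weak} and Theorem~\ref{thm:KS}(ii) to these coefficients. Existence is Proposition~\ref{prop:global}.
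\end{proof}

\begin{remark}[Relation with the duality results]
The hypotheses of Corollary~\ref{cor:XXY} follow from Assumption~2.1 of \cite{XXY}. The admissible Zakai solutions of that paper are narrowly continuous, hence finite, and its reference probabilities are equivalent to the physical one. Its admissible Kushner--Stratonovich solutions satisfy Definition~\ref{def:KS} up to each of their localizing times. The corollary therefore contains the uniqueness assertions of \cite[Theorems 3.6, 4.2, and 4.5]{XXY}; an arbitrary finite initial measure is handled by scaling, or by Lemma~\ref{lem:mass} if it is zero. In that setting $h$ grows linearly and $X_0$ is square-integrable, so \cite[Lemma 2.2]{XXY} verifies the last hypothesis of Proposition~\ref{prop:global}.

The degenerate observation noise of \cite{CP} is also covered when $Y_0$ is deterministic. In the notation of that paper, let $\Pi=k^+k$ and take the reference Brownian motion $\widetilde W$ as the observation. Their Zakai equation is then \eqref{eq:zakai} with $b=f$, $\sigma=(g,\bar g(I-\Pi))$, $\rho=\bar g\Pi$, and $h=\Pi h_2$. Their Assumption E and local Lipschitz continuity of $h_2$ imply our Assumptions~\ref{ass:N} and~\ref{ass:L}. So their boundedness and higher differentiability conditions are not needed for uniqueness among continuous nonnegative solutions.
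\end{remark}

\section{Sharpness of the hypotheses}
\label{sec:examples}

In the following examples $d=m=1$ and $\nu=\delta_0$.

\begin{example}[Entrance from infinity]
Let $\sigma=\rho=h=0$ and $b=-\omega$, where $\omega$ is smooth, odd, and positive on $(0,\infty)$. The system is unique in law, with the global solution $X=0$. If $\int_1^\infty\dd z/\omega(z)=\infty$, Assumption~\ref{ass:N} holds with $\cV(x)=\exp\int_1^{|x|}\dd z/\omega(z)$ for large $|x|$. If the integral is finite, define $x(t)$ by $\int_{x(t)}^\infty\dd z/\omega(z)=t$. Then $x'=b(x)$ and $x(0+)=\infty$, so
\[
 \mu_t=\delta_0+\int_0^t\delta_{x(s)}\dd s
\]
is a second narrowly continuous Zakai solution, with mass $1+t$. Within this family, Assumption~\ref{ass:N} is thus necessary and sufficient for uniqueness of finite solutions. The Kushner--Stratonovich equation has a unique solution in both cases, by Theorem~\ref{thm:KS}(i).
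\end{example}

\begin{example}[Correlated noises and a nonsmooth observation function]
Let $T\le2$, $b=\sigma=0$, $\rho=1$, and $h(t,x,y)=-\min\{|x-y_t|^{1/2},1\}$. The difference $X-Y$ solves $z'=\min\{|z|^{1/2},1\}$, which has the solutions $0$ and $t^2/4$. Accordingly, It\^o's formula shows that
\[
 \delta_{Y_t}\qquad\text{and}\qquad
 \cE\Bigl(-\int_0^{\,\cdot}\frac s2\dd Y_s\Bigr)_t\,\delta_{Y_t+t^2/4}
\]
both solve the Zakai equation. Hence Corollary~\ref{cor:XXY} does not extend to correlated noises without a condition on $h$, even for constant signal coefficients and bounded H\"older continuous $h$.
\end{example}

\begin{example}[Larger filtrations]
Let $b=\sigma=h=0$ and $\rho(x)=\sgn x$, with $\sgn0=1$. This is Tanaka's equation. In every solution, $X$ is a Brownian motion and $Y=\int\sgn X\dd X$. The system is unique in law, and Theorem~\ref{thm:zakai}(iii) applies. Yet $\delta_{X_t}$ and $\delta_{-X_t}$ both satisfy \eqref{eq:zakai} in the filtration of $X$, in which $Y$ is a Brownian motion. So the equivalence fails if solutions need not be adapted to the observation.
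\end{example}

Nonnegativity is used in an essential way as well. Already for the continuity equation, uniqueness of the flow does not imply uniqueness of signed solutions; see Bonicatto and Gusev \cite{BG}.

\section{Concluding remarks}
\label{sec:conclusion}

For locally bounded coefficients, a finite nonnegative Zakai solution adapted to the observation can differ from the filter for only two reasons: the model has another weak solution, or mass enters from infinity. Smoothness of the coefficients matters only as a means of excluding the first. Moments of the solution and growth of the observation function play no role in either. The normalization in the Kushner--Stratonovich equation excludes the second by itself when the model does not explode.

Local boundedness is used to show that every weak solution gives rise to a Zakai solution. It is not needed in Theorems~\ref{thm:super}, \ref{thm:zakai}(i), and~\ref{thm:KS}(i). We have not studied solutions in filtrations larger than that of the observation, where the last example shows that a hypothesis stronger than uniqueness in law is required.

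\appendix
\section{A local superposition principle}

We use the following result of Trevisan \cite[Theorem 2.5]{Tre}.

\begin{theorem}[Finite-dimensional superposition]
\label{thm:trevisan}
Let $\widehat\cA_t=\hat b^iD_i+\frac12\hat a^{ij}D_{ij}$ have Borel coefficients on $[0,T]\times\R^n$, with $\hat a$ symmetric and nonnegative definite. Let $(\hat\lambda_t)$ be a narrowly continuous family of probabilities such that $\int_0^T\langle\hat\lambda_t,|\hat b|+\|\hat a\|\rangle\dd t<\infty$ and
\[
 \langle\hat\lambda_t,G\rangle=\langle\hat\lambda_0,G\rangle+\int_0^t\langle\hat\lambda_s,\widehat\cA_sG\rangle\dd s,
 \qquad G\in C_c^\infty(\R^n).
\]
Then there is a probability on $C([0,T];\R^n)$ under which the coordinate process $p$ has marginals $\hat\lambda_t$, and $G(p_t)-\int_0^t\widehat\cA_sG(p_s)\dd s$ is a martingale for every $G\in C_b^2(\R^n)$.
\end{theorem}

We need a version in infinitely many variables, for measures that may have infinite mass and coefficients that are only locally integrable. The passage through finite-dimensional projections is the technique of Ambrosio and Trevisan \cite[Section 7]{AT}; see also \cite[Appendix A]{Tre}.

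Let $S=\R^N\times[-1,1]^\N$, and let $\widehat S=S\cup\{\partial\}$ be its one-point compactification. Functions on $S$ are given the value zero at $\partial$. Let $\cD$ be the class of compactly supported smooth functions on $S$ that depend on finitely many coordinates. For $f,g\in\cD$ put
\[
 \cA_tf:=\mathsf b^iD_if+\tfrac12\mathsf a^{ij}D_{ij}f,\qquad
 \Gamma_t(f,g):=\mathsf a^{ij}D_ifD_jg ,
\]
where the coefficients are Borel on $[0,T]\times S$ and $\mathsf a$ is symmetric and nonnegative definite.

\begin{theorem}[Local superposition]
\label{thm:local}
Let $(\lambda_t)$ be a Borel family of nonnegative Radon measures on $S$, with $\lambda_0$ a probability. Suppose that, for every compact $U\subset S$ and every $i$,
\[
 \sup_t\lambda_t(U)+\int_0^T\ip{\lambda_t}{(|\mathsf b^i|+\mathsf a^{ii})\one_U}\dd t<\infty ,
\]
and that \eqref{eq:forward} holds for all $t$ and all $f\in\cD$. Let $(f_j)_{j\ge1}\subset\cD$ separate the points of $\widehat S$. Then there is a continuous $\widehat S$-valued process $Z$ satisfying \eqref{eq:dom} such that, for every $j$,
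\[
 f_j(Z_t)-\int_0^t\cA_sf_j(Z_s)\dd s\quad\text{is a martingale.}
\]
\end{theorem}

\begin{proof}
Put $\Phi_n:=(f_1,\dots,f_n)$ and $\Phi:=(f_j)_{j\ge1}$. The map $\Phi$ is a homeomorphism of $\widehat S$ onto a compact subset of $\R^\N$, and $\Phi(\partial)=0$.

\step{Step 1: projections.}
Choose a compact $U_n\subset S$ containing the supports of $f_1,\dots,f_n$, and a number $c_n\ge1\vee\sup_t\lambda_t(U_n)$. Define
\[
 \lambda^n_t:=\lambda_t|_{U_n}+\bigl(c_n-\lambda_t(U_n)\bigr)\delta_\partial,\qquad
 \hat\lambda^n_t:=(\Phi_n)_\#\lambda^n_t .
\]
These measures have mass $c_n$. Let $E_ng(t,p)$ be the conditional expectation of $g$ given $(t,\Phi_n)=(t,p)$, under the measure $\dd t\,\lambda^n_t$. For $i,j\le n$ set
\[
 \hat b^{n,j}:=E_n(\cA f_j),\qquad \hat a^{n,ij}:=E_n\Gamma(f_i,f_j).
\]
If $G\in C_c^\infty(\R^n)$, then $G\circ\Phi_n-G(0)$ belongs to $\cD$ and vanishes outside $U_n$. By \eqref{eq:forward} and the chain rule, $\hat\lambda^n$ solves the forward equation with coefficients $\hat b^n,\hat a^n$. It is vaguely continuous with constant mass, hence narrowly continuous.

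Apply Theorem~\ref{thm:trevisan} to $\hat\lambda^n/c_n$, and multiply the resulting law by $c_n$. Since $c_n\ge1$, the probability $(\Phi_n)_\#\lambda_0$ is dominated by $\hat\lambda^n_0$. Multiplying further by its density, evaluated at $p_0$, preserves the martingale property. We obtain a probability $\bP_n$ solving the same martingale problem, with initial law $(\Phi_n)_\#\lambda_0$ and with marginals dominated by $\hat\lambda^n_t$. Its paths stay in the compact set $\Phi_n(\widehat S)$. For $j\le n$,
\begin{equation}
 p^j_t-\int_0^t\hat b^{n,j}(s,p_s)\dd s
 \quad\text{is a martingale with bracket}\quad\int_0^t\hat a^{n,jj}(s,p_s)\dd s .
 \label{eq:coordmart}
\end{equation}
Let $g$ be integrable and vanish outside $U_n$. For $c\ge0$, the domination and Jensen's inequality give
\begin{equation}
 \bE_n\int_0^T\bigl(|E_ng(t,p_t)|-c\bigr)^+\dd t\le\int_0^T\ip{\lambda_t}{(|g|-c)^+}\dd t .
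 \label{eq:jensen}
\end{equation}

\step{Step 2: tightness.}
Regard $\bP_n$ as a law on $C([0,T];\R)^\N$ by setting $p^j=0$ for $j>n$. Fix $j$. The modulus of continuity at scale $\delta$ of the drift in \eqref{eq:coordmart} is at most
\[
 c\delta+\int_0^T\bigl(|\hat b^{n,j}(t,p_t)|-c\bigr)^+\dd t .
\]
By \eqref{eq:jensen}, the expectation of the integral tends to zero as $c\to\infty$, uniformly in $n\ge j$. The drifts are therefore tight, and the same argument applies to the brackets. Each martingale part is a Brownian motion run with its bracket as clock, so these are tight too. The initial values are bounded. Hence $(\bP_n)$ is tight.

Let $\bP$ be the limit of a subsequence. For every $l$, the first $l$ coordinates of $p$ stay in $\Phi_l(\widehat S)$, $\bP$-a.s. By compactness, $p$ stays in $\Phi(\widehat S)$. Thus $Z:=\Phi^{-1}(p)$ is a continuous $\widehat S$-valued process, and $Z_0$ has law $\lambda_0$.

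\step{Step 3: domination.}
Call a function \emph{cylindrical} if it has the form $G(t,\Phi_l(z))$ with $G$ bounded and continuous and $G(t,0)=0$. Let $g\in C_c([0,T]\times S)$ and $\varepsilon>0$. The Stone--Weierstrass theorem gives a function $\tilde g=G(t,\Phi_l(z))$, with $G$ bounded and continuous, within $\varepsilon$ of $g$ on $[0,T]\times\widehat S$. Then
\[
 g_\varepsilon:=(\sgn\tilde g)\,(|\tilde g|-\varepsilon)^+
\]
is cylindrical, $|g_\varepsilon|\le|g|$, and $|g_\varepsilon-g|\le2\varepsilon$. Also $g_\varepsilon\ge0$ if $g\ge0$. In particular, cylindrical functions are dense in $L^1(\dd t\,\lambda_t)$.

If $g\ge0$, the domination in Step 1 passes to the limit and gives
\[
 \bE g(t,Z_t)-2\varepsilon\le\bE g_\varepsilon(t,Z_t)\le\ip{\lambda_t}{g(t,\cdot)}.
\]
Letting $\varepsilon\to0$ proves \eqref{eq:dom}.

\step{Step 4: the martingale property.}
Fix $j$ and $\varepsilon>0$. Choose a cylindrical $g=G(t,\Phi_l)$ with $\int_0^T\ip{\lambda_t}{|\cA_tf_j-g|}\dd t\le\varepsilon$. For $n\ge j\vee l$, the function $g$ vanishes outside $U_n$ and $E_ng=G$. By \eqref{eq:jensen} with $c=0$ and by \eqref{eq:dom},
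\[
 \bE_n\int_0^T\bigl|\hat b^{n,j}(t,p_t)-G(t,p_t)\bigr|\dd t\le\varepsilon,\qquad
 \bE\int_0^T\bigl|\cA_tf_j-g\bigr|(t,Z_t)\dd t\le\varepsilon .
\]
Let $t_1<t_2$, and let $H$ be a continuous functional of $p$ on $[0,t_1]$ with $|H|\le1$. From \eqref{eq:coordmart},
\[
 \Bigl|\bE_n\Bigl[H\Bigl(p^j_{t_2}-p^j_{t_1}-\int_{t_1}^{t_2}G(s,p_s)\dd s\Bigr)\Bigr]\Bigr|\le\varepsilon .
\]
The integrand is continuous in $p$ and uniformly bounded on the supports of the $\bP_n$, so the inequality passes to $\bP$. Replacing $g$ by $\cA f_j$ costs at most another $\varepsilon$. Since $\varepsilon$ is arbitrary, the martingale property follows.
\end{proof}

\end{document}
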